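\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thq}[lm]{Theorem}
\newtheorem{co}[lm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{df}[lm]{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\AD}{AD}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\mr}[1]{\mathfrak{#1}}

\title[Derivations of free solvable Lie algebras]
{On the Derivations of Free Solvable Lie Algebras and Property $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassabov and Morita conjectured that the derivations of positive degree of a free Lie algebra of rank $n\geq 3$ are generated by those of degree one together with one symmetric power in each higher degree. We prove this statement, in all degrees, for the free solvable Lie algebra of any derived length $\ell$ and rank $n\geq 5\cdot 2^{\ell}$. It was previously known for metabelian algebras.

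It follows that the automorphism group of a torsion free relatively free nilpotent group of derived length $\ell$ and rank $n\geq 5\cdot 2^\ell$ has Kazhdan property $T$, whatever the nilpotency class. For the free Lie algebra itself the conjecture remains open, but for every $n\geq3$ we bound the degree of a counterexample in terms of the last entry of its highest weight.
\end{abstract}

\maketitle

\section*{Notations}

\noindent
\begin{tabular}{ll}
$K$ & a field of characteristic $0$\\
$V$ & the space over $K$ with basis $x_1,\dots,x_n$, where $n\geq 3$\\
$L$, $L_m$ & the free Lie algebra on $V$ and its component of degree $m$\\
$A$, $A^+$ & the free associative algebra on $V$ and its augmentation ideal\\
$I$ & the commutator ideal of $A$, so that $A/I=\Sym V$\\
$h\cdot f$ & the adjoint action of $h\in A$ on $f\in L$, e.g. $ab\cdot f=[a,[b,f]]$\\
$\gamma_q(\mr a)$ & the lower central series of $\mr a$, with $\gamma_1(\mr a)=\mr a$\\
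$\mr a^{(j)}$ & the derived series, with $\mr a^{(0)}=\mr a$, $\mr a^{(1)}=\mr a'$, $\mr a^{(2)}=\mr a''$\\
$f\partial_i$ & the derivation with $x_i\mapsto f$ and $x_j\mapsto0$ for $j\neq i$\\
$S\partial$ & the space $S\partial_1+\dots+S\partial_n$, for a subspace $S\subset L$\\
$UL$, $UL_k$ & the Lie algebra $L'\partial$ and its component $L_{k+1}\partial$ of degree $k$\\
$V^\lambda$ & the irreducible $\GL(V)$ module of highest weight $\lambda$
\end{tabular}

\section*{Introduction}

\subsection*{General}

Lubotzky and Pak~\cite{LP} showed that the tame automorphisms of a free nilpotent group of rank $n\geq3$ form a group with Kazhdan property $T$, and asked whether the same is true of the full automorphism group. It is now known that $\Aut F_n$ has property $T$ for $n\geq4$, see \cite{KNO,KKN,Ni}. This does not answer their question, since the tame subgroup has infinite index as soon as the class is at least $3$.

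Kassabov~\cite{Ka} reduced the question to a problem about the generators of $UL$, the algebra of derivations of positive degree of the free Lie algebra. For $v\in V$ let $\AD_{v^k}$ be the derivation which sends each $x\in V$ to $v^k\cdot x$. He conjectured that for $n\geq 3$
\begin{equation}\label{conj}\tag{$*$}
\text{$UL$ is generated by $UL_1$ and the derivations $\AD_{v^k}$, $v\in V$, $k\geq2$.}
\end{equation}
Equivalently, the abelianization of $UL$ is detected by $UL_1$ and the traces of Morita~\cite{Mo1}. In this form the statement is also known as Morita's conjecture, see \cite{Mo2,ES}.

Most of what is known concerns degrees $k$ which are small compared to the rank. Kassabov proved \eqref{conj} for $k<n(n-1)$, and showed that any further generator lies in a module $V^\lambda$ with $\lambda_n\geq n-1$. Morita, Sakasai and Suzuki~\cite{MSS} proved it over the integers for $k\leq n-2$, and Dotsenko~\cite{Do} studied the whole stable homology. A result valid in all degrees is due to Enomoto and Satoh~\cite{ES}, who proved the analog of \eqref{conj} for the free metabelian algebra $L/L''$ of rank $n\geq4$. Related density questions for automorphisms of metabelian algebras and of some algebras close to them are treated in \cite{BD,KP}; see \cite{SU} for their formulation in terms of derivations.

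Let $T\subset L'$ be a verbal ideal, i.e., an ideal preserved by all endomorphisms of $L$. The derivations of positive degree of $L/T$ form the algebra $U(L/T)=UL/T\partial$. We say that \eqref{conj} \emph{holds for $L/T$} if this algebra is generated by the images of the elements listed in \eqref{conj}. Our main result covers every derived length.

\begin{main}\label{A}
Let $\ell\geq2$ and $n\geq5\cdot2^\ell$. Then \eqref{conj} holds for the free solvable Lie algebra $L/L^{(\ell)}$. More precisely, the abelianization of $U(L/L^{(\ell)})$ is
$$
(V^*\otimes\Lambda^2V)\ \oplus\ \bigoplus_{k\geq2}\Sym^kV .
$$
\end{main}

From $\ell=3$ on, the modules $V^\lambda$ occurring in $L/L^{(\ell)}$ have unbounded $\lambda_n$, so the theorem does not follow from Kassabov's restriction on the weights. It answers the question of Lubotzky and Pak for groups of bounded derived length and large rank, with no condition on the class.

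\begin{main}\label{B}
Let $\ell\geq 2$, and let $\Gamma$ be a torsion free relatively free nilpotent group of derived length at most $\ell$ and rank $n\geq5\cdot2^\ell$. Then $\Aut\Gamma$ has property $T$.
\end{main}

The same method gives information in every rank.

\begin{main}\label{C}
There is a function $N$ such that the following holds for all $n\geq3$.

a) Statement \eqref{conj} holds for $L/\gamma_q(L')$ in all degrees $k\geq N(q)$.

b) Let $s\geq0$ and $k\geq N(s+2)$. Apart from one copy of $\Sym^kV$, every module $V^\lambda$ in the component of degree $k$ of $UL/[UL,UL]$ has $\lambda_n>s$.
\end{main}

Solvability can also be weakened.

\begin{main}\label{D}
Let $\mr g$ be a Lie algebra with a solvable ideal $\mr r$ such that the associative algebra generated by $\ad(\mr g/\mr r)$ satisfies a polynomial identity; for example, $\mr g/\mr r$ may be finite dimensional. Then \eqref{conj} holds for the free algebras of all sufficiently large ranks in the variety generated by $\mr g$.
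\end{main}

We do not prove \eqref{conj} for $L$ itself.

The proofs do not attempt to rewrite a long derivation as a sum of commutators. We take a linear functional which kills the commutators and study the identities that it satisfies. One of its components is invariant under the substitutions $\sigma:x_i\mapsto x_i+tw_i$ which do not involve $x_n$. If the $w_i$ lie in a nilpotent ideal, then $\sigma$ has bounded degree in $t$ on elements of any length. Invariance passes this bound on to $\sigma^{-1}$, whose high coefficients become new identities. These identities allow us to climb the derived series one term at a time.

\subsection*{Structure of the manuscript}

Section~\ref{s:char} develops this argument, and its main result is Theorem~\ref{inverse}. Section~\ref{s:gen} applies it to prove Theorems~\ref{A}, \ref{C} and~\ref{D}. Section~\ref{s:aut} deals with automorphism groups and contains the proof of Theorem~\ref{B}.

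\section{Characters of the Derivation Algebra}\label{s:char}

In this section we attach two ideals of $L$ to each functional on the abelianization of $UL$, and show how to produce elements in them.

\subsection{Characters and traces}

The bracket in $UL$ is
$$
[f\partial_i,e\partial_j]=\big((f\partial_i)(e)\big)\partial_j-\big((e\partial_j)(f)\big)\partial_i .
$$
Derivations and endomorphisms of $L$ are always extended to $A$. The ideal of $L$ generated by an element $f$ is $A\cdot f$. It contains $(f\partial_i)(e)$ for every $e\in L$, a fact which we use several times.

\begin{df}
A \emph{character of degree $k$} is a linear functional $\phi$ on $UL$ which vanishes on $[UL,UL]$ and on $UL_m$ for all $m\neq k$. We always assume $k\geq2$. Its \emph{components} are the functionals $\phi_i(f)=\phi(f\partial_i)$ on $L'$. They satisfy
\begin{equation}\label{sym}
\phi_j\big((f\partial_i)(e)\big)=\phi_i\big((e\partial_j)(f)\big)\qquad\text{for all }e,f\in L'.
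\end{equation}
\end{df}

Write $f\in L'$ as $\sum f_ix_i$ with $f_i\in A$, and let $\Tr(f\partial_i)$ be the image of $f_i$ in $\Sym V$. This is Morita's trace \cite{Mo1,Mo2}. It is $\GL(V)$ equivariant and vanishes on $[UL,UL]$ and on $L''\partial$. We have
$$
\Tr\big((x_1^k\cdot x_2)\partial_2\big)=x_1^k,\qquad \Tr\AD_{v^k}=(n-1)v^k .
$$

\begin{df}
A character is \emph{standard} if it factors through $\Tr$.
\end{df}

The powers $v^k$ span $\Sym^kV$, so a standard character which kills all $\AD_{v^k}$ is zero. A positively graded Lie algebra is generated by any homogeneous set spanning its abelianization. Therefore, to prove \eqref{conj} for $L/T$ it suffices to show that every character vanishing on $T\partial$ is standard. In small degrees we use the following known result.

\begin{thq}[{\cite[Theorem 1.4.11]{Ka}, \cite[Theorem 4.2]{MSS}}]\label{stable}
Every character of degree $k\leq n-2$ is standard.
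\end{thq}

For $n\geq 4$ the next lemma is the rational form of the theorem of Enomoto and Satoh. We give a proof which also covers $n=3$.

\begin{lm}\label{metab}
A character vanishing on $L''\partial$ is standard.
\end{lm}
\begin{proof}
For $m\geq2$ the component of degree $m$ of $L/L''$ is $V^{(m-1,1)}$. By Pieri's rule the component of degree $k$ of $U(L/L'')$ is
$$
V^*\otimes V^{(k,1)}=V^{(k)}\oplus V^{(k-1,1)}\oplus V^{(k,1,0,\dots,0,-1)} .
$$
The inner derivations of degree $k$ form the second summand, and they are sums of commutators because $k\geq2$. The element
$$
(x_1^k\cdot x_2)\partial_3=\big[(x_1^{k-1}\cdot x_2)\partial_2,\ [x_1,x_2]\partial_3\big]
$$
is nonzero modulo $L''\partial$ and its weight has a negative entry, so it generates the third summand. Thus only $V^{(k)}$ survives in the abelianization, and $\Tr$ maps it isomorphically onto $\Sym^kV$.
\end{proof}

The following lemma and its proof are taken from \cite[Section 1.4]{Ka}.

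\begin{lm}\label{pbw}
The ideal $I$ is spanned by the elements $(f\partial_n)(h)$ with $f\in L'$ and $h\in A$.
\end{lm}
\begin{proof}
These elements lie in $I$. The symmetrization map $\Sym L\to A$ is a linear isomorphism commuting with derivations. It identifies $I$ with the span of the monomials $x_n^s\,p\,u_1\cdots u_q$, where $p$ is a monomial in $x_1,\dots,x_{n-1}$, $u_i\in L'$ and $q\geq1$. In $\Sym L$ we have
$$
(u_1\partial_n)(x_n^{s+1}p\,u_2\cdots u_q)
=(s+1)\,x_n^s\,p\,u_1\cdots u_q+x_n^{s+1}p\,(u_1\partial_n)(u_2\cdots u_q).
$$
The last term is zero if $q=1$. Otherwise it is a sum of monomials with $q-1$ factors from $L'$. Induction on $q$ finishes the proof.
\end{proof}

\subsection{The ideals of a character}

\begin{df}
For a character $\phi$ put
\begin{align*}
J(\phi)&=\{f\in L'\mid \phi_i(A\cdot f)=0\text{ for all }i\},\\
Z(\phi)&=\{f\in L\mid \phi_i(I\cdot f)=0\text{ for all }i\}.
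\end{align*}
For a set $\Phi$ of characters, $J(\Phi)$ and $Z(\Phi)$ denote the intersections of these spaces over $\phi\in\Phi$.
\end{df}

Both spaces are ideals of $L$, and they do not depend on the basis of $V$. If $\phi$ has degree $k$, they contain $\gamma_{k+2}(L)$. An ideal $\mr a\subset L'$ lies in $J(\phi)$ exactly when $\phi(\mr a\partial)=0$, and $f\in Z(\phi)$ exactly when $I\cdot f\subset J(\phi)$. Since $L'\subset I$, we get
\begin{equation}\label{LZ}
[L',Z(\phi)]\subset J(\phi).
\end{equation}

\begin{lm}\label{verbal}
a) The ideals $J(\phi)$ and $Z(\phi)$ are preserved by every endomorphism of $L$ which induces the identity on $L/L'$.

b) If $\Phi$ is a $\GL(V)$ invariant set of characters of degree $k$, then $J(\Phi)$ and $Z(\Phi)$ are verbal ideals.
\end{lm}
\begin{proof}
Let $D=e\partial_i$ with $e\in L'$, and let $f\in J(\phi)$, $h\in A$. We have
$$
h\cdot D(f)=D(h\cdot f)-D(h)\cdot f.
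$$
Every $\phi_j$ kills the last term. By \eqref{sym},
$$
\phi_j\big(D(h\cdot f)\big)=\phi_i\big(((h\cdot f)\partial_j)(e)\big),
$$
and this is zero because the argument on the right lies in $A\cdot f$. So $UL$ preserves $J(\phi)$. It also preserves $I$, so the first formula with $h\in I$ shows that it preserves $Z(\phi)$. An endomorphism as in a) acts on $L/\gamma_{k+2}(L)$ as the exponential of an element of $UL$. This proves a).

In b) the two ideals are also $\GL(V)$ invariant. Hence their images in $L/\gamma_{k+2}(L)$ are preserved by all automorphisms of this algebra. The automorphisms are Zariski dense in the affine space of all endomorphisms.
\end{proof}

To show that a character is standard, we will show that $L/Z(\phi)$ has small nilpotency class.

\begin{lm}\label{finish}
Let $\phi$ have degree $k$. If $\gamma_c(L)\subset Z(\phi)$ and $k\geq2c-2$, then $\phi$ is standard.
\end{lm}
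\begin{proof}
The space $L''\cap L_{k+1}$ is spanned by brackets $[a,b]$ of homogeneous elements of $L'$ with $\deg b\geq(k+1)/2>c-1$. Such a $b$ lies in $Z(\phi)$, so $[a,b]\in J(\phi)$ by \eqref{LZ}. Now apply Lemma~\ref{metab}.
\end{proof}

\subsection{Inverting a substitution}

Let $M$ be the subalgebra of $L$ generated by $x_1,\dots,x_{n-1}$.

\begin{thq}\label{inverse}
Let $\phi$ be a character and let $\mr a\subset L'$ be an ideal of $L$ with $\gamma_q(\mr a)\subset J(\phi)$. Let $w_1,\dots,w_{n-1}\in\mr a\cap M$, and let $\sigma$ be the continuous $K[[t]]$-linear automorphism of $L[[t]]$ given by
$$
\sigma(x_i)=x_i+tw_i\quad(i<n),\qquad\sigma(x_n)=x_n .
$$
Then for every $u\in M'$ the coefficient $u_q$ of $t^q$ in $\sigma^{-1}(u)$ lies in $Z(\phi)$.
\end{thq}
\begin{proof}
Extend the components of $\phi$ to $L'[[t]]$ coefficientwise. We first show that $\phi_n$ is invariant under $\sigma$. If $w\in M'$ and $e\in L'$, then \eqref{sym} gives
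$$
\phi_n\big((w\partial_i)(e)\big)=\phi_i\big((e\partial_n)(w)\big)=0,
$$
because $w$ does not involve $x_n$. Since $\sigma\equiv1$ modulo $t$, we can write $\sigma=\exp\big(\sum_{m\geq1}t^mD_m\big)$, where the $D_m$ are derivations of $L$. The operator $\sigma-1$ kills $x_n$ and maps $M[[t]]$ to $tM'[[t]]$, so $D_m\in M'\partial$. Thus $\phi_n\circ D_m=0$ on $L'$ for all $m$, and $\phi_n\circ\sigma=\phi_n$ on $L'[[t]]$.

Next we show that $\phi_n$ kills the ideal generated by $u_q$. For a word $h\in A$ of any length, in all $n$ letters, invariance gives
\begin{equation}\label{flip}
\phi_n\big(h\cdot\sigma^{-1}(u)\big)=\phi_n\big(\sigma(h)\cdot u\big).
\end{equation}
The coefficient of $t^q$ in $\sigma(h)\cdot u$ is a sum of terms obtained from $h\cdot u$ by replacing $q$ letters of $h$ with elements of $\mr a$. Each $\gamma_j(\mr a)$ is an ideal of $L$, so these terms lie in $\gamma_q(\mr a)$ and are killed by $\phi_n$. Comparing the coefficients of $t^q$ in \eqref{flip} we obtain
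\begin{equation}\label{one}
\phi_n(A\cdot u_q)=0 .
\end{equation}

Finally we pass to the other components. Since $u_q\in M'$, it is killed by all derivations $f\partial_n$. For $f\in L'$, $h\in A$ and any $i$, relation \eqref{sym} gives
$$
\phi_i\big((f\partial_n)(h)\cdot u_q\big)
=\phi_i\big((f\partial_n)(h\cdot u_q)\big)
=\phi_n\big(((h\cdot u_q)\partial_i)(f)\big).
$$
The last argument lies in $A\cdot u_q$, so the value is zero by \eqref{one}. Lemma~\ref{pbw} now shows that $\phi_i(I\cdot u_q)=0$.
\end{proof}

For a triangular substitution the coefficient $u_q$ is a single ordered product. This gives the form of the theorem which we use when the rank is large.

\begin{co}\label{chain}
Let $\Phi$ be a $\GL(V)$ invariant set of characters of degree $k$, and let $\mr a\subset L'$ be an ideal of $L$ with $\gamma_q(\mr a)\subset J(\Phi)$. Let $\mathcal R$ be a set of associative polynomials in $m$ variables without constant terms, and let $R\subset A$ be the span of all $r(a_1,\dots,a_m)$ with $r\in\mathcal R$ and $a_i\in L$. If $R\cdot L\subset\mr a$ and $n\geq q(m+1)+3$, then
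$$
[L,\,R^q\cdot L]\subset Z(\Phi).
$$
\end{co}
\begin{proof}
Among $x_1,\dots,x_{n-1}$ choose $q(m+1)+2$ distinct letters: $y,z_0,\dots,z_q$ and $q$ blocks of $m$ letters each. Let $r_i\in A$ be any polynomial from $\mathcal R$ evaluated on the $i$-th block. Define $\sigma$ by
$$
\sigma(z_{i-1})=z_{i-1}+t\,r_i\cdot z_i\qquad(1\leq i\leq q),
$$
with all other letters fixed. Since $\sigma$ fixes each $r_i$, we have
$$
\sigma^{-1}(z_{i-1})=z_{i-1}-t\,r_i\cdot\sigma^{-1}(z_i),\qquad\sigma^{-1}(z_q)=z_q .
$$
Theorem~\ref{inverse} with $u=[y,z_0]$ therefore gives
$$
[y,\ r_1r_2\cdots r_q\cdot z_q]\in Z(\Phi).
$$
By Lemma~\ref{verbal} b) we may replace the letters in this expression, independently of each other, by arbitrary elements of $L$. The resulting elements span $[L,R^q\cdot L]$.
\end{proof}

\section{Generators of the Derivation Algebra}\label{s:gen}

In this section we prove the three generation theorems. We treat solvable algebras first, then algebras of arbitrary rank, and at the end we combine the two arguments.

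\subsection{Free solvable algebras}

\begin{df}
An ideal of $L$ has \emph{width at most $p$} if it is spanned by the values on $L$ of some set of Lie polynomials in $p$ variables.
\end{df}

If $\mr m$ has width at most $p$, then $\mr m'$ has width at most $2p$. In particular $L^{(j)}$ has width at most $2^j$.

\begin{lm}\label{step}
Let $\Phi$ be a $\GL(V)$ invariant set of characters of degree $k$, and let $\mr m\subset L'$ be an ideal of width at most $p$. If $\gamma_q(\mr m')\subset J(\Phi)$ and $n\geq q(2p+1)+3$, then $\gamma_{2q+3}(\mr m)\subset J(\Phi)$.
\end{lm}
\begin{proof}
Let $R\subset A$ be the span of the products $ab$ with $a,b\in\mr m$. It is spanned by the values of a set of polynomials in $2p$ variables, and $R\cdot L\subset[\mr m,[\mr m,L]]\subset\mr m'$. Corollary~\ref{chain} with $\mr a=\mr m'$ gives
$$
\gamma_{2q+2}(\mr m)=[\mr m,\,R^q\cdot\mr m]\subset Z(\Phi).
$$
Take one more bracket with $\mr m$ and use \eqref{LZ}.
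\end{proof}

\begin{thq}\label{solv}
If $\ell\geq2$ and $n\geq5\cdot2^\ell$, then every character vanishing on $L^{(\ell)}\partial$ is standard.
\end{thq}
\begin{proof}
Fix $k$ and let $\Phi$ be the set of all characters of degree $k$ vanishing on $L^{(\ell)}\partial$. It is $\GL(V)$ invariant. Put $q_j=2^{\ell-j+2}-3$, so that $q_\ell=1$ and $q_j=2q_{j+1}+3$. We claim that
$$
\gamma_{q_j}(L^{(j)})\subset J(\Phi)\qquad\text{for }1\leq j\leq\ell .
$$
For $j=\ell$ this is the definition of $\Phi$. For $1\leq j<\ell$ the passage from $j+1$ to $j$ is Lemma~\ref{step} with $\mr m=L^{(j)}$ and $p=2^j$. Its condition on the rank holds because
$$
q_{j+1}(2^{j+1}+1)+3=2^{\ell+2}+2^{\ell-j+1}-3\cdot2^{j+1}<5\cdot2^\ell .
$$

Thus $\gamma_q(L')\subset J(\Phi)$ for $q=2^{\ell+1}-3$. Apply Corollary~\ref{chain} once more, with $\mr a=L'$, $m=1$ and $R=L$. This is allowed since $2q+3\leq n$, and it gives $\gamma_{q+2}(L)\subset Z(\Phi)$. If $k\geq2q+2$, the characters in $\Phi$ are standard by Lemma~\ref{finish}. Otherwise $k\leq2q+1\leq n-2$, and they are standard by Theorem~\ref{stable}.
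\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The component of degree one of the abelianization is $UL_1=V^*\otimes\Lambda^2V$. For $k\geq2$ the trace vanishes on $L^{(\ell)}\partial$, so it maps the component of degree $k$ onto $\Sym^kV$. Theorem~\ref{solv} says that this map is injective.
\end{proof}

Passing to quotients, we see that \eqref{conj} holds for every relatively free Lie algebra of derived length at most $\ell$ and rank at least $5\cdot 2^\ell$.

\subsection{Algebras of arbitrary rank}

Theorem~\ref{inverse} already has content when $M$ has only two generators, where it produces an Engel identity. By a theorem of Zelmanov~\cite{Ze}, a Lie algebra of characteristic $0$ satisfying an identity $(\ad a)^m=0$ is nilpotent. Applied to the free algebra of countable rank with this identity, the theorem gives a number $c(m)$ such that $\gamma_{c(m)}$ vanishes in all such algebras. Put
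$$
N(q)=2c(q+2).
$$

\begin{thq}\label{engel}
Let $n\geq3$ and let $\mr a$ be the ideal of $L$ generated by $[x_1,V]$. Every character of degree $k\geq N(q)$ which vanishes on $\gamma_q(\mr a)\partial$ is standard.
\end{thq}
\begin{proof}
Let $\phi$ be such a character and let $y\in V\setminus Kx_1$. Choose a basis of $V$ beginning with $x_1,y$. In this basis apply Theorem~\ref{inverse} to the substitution $x_1\mapsto x_1+t[y,x_1]$ and to $u=[y,x_1]$. Since $\sigma^{-1}(x_1)=\sum_m(-t)^my^m\cdot x_1$, we obtain
$$
y^{q+1}\cdot x_1\in Z(\phi).
$$
By Lemma~\ref{verbal} a) we may replace $y$ by $a=y+f$ and $x_1$ by $x_1+b$, for any $f,b\in L'$. Subtracting the result for $b=0$ gives $a^{q+1}\cdot b\in Z(\phi)$. This holds for all $a\in L$ whose linear part is not in $Kx_1$, and therefore, by Zariski density, for all $a\in L$. Hence $L/Z(\phi)$ satisfies the identity $(\ad a)^{q+2}=0$. So $\gamma_{c(q+2)}(L)\subset Z(\phi)$, and Lemma~\ref{finish} applies.
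\end{proof}

\begin{co}\label{row}
Let $\Psi$ be an irreducible $\GL(V)$ module of characters of degree $k$, dual to $V^\lambda$. If $s\geq0$, $\lambda_n\leq s$ and $k\geq N(s+2)$, then $\Psi$ consists of standard characters.
\end{co}
\begin{proof}
The module $V^\lambda$ has a weight whose first entry is $\lambda_n$. So $\Psi$ contains a character $\phi\neq0$ supported on derivations of degree $\lambda_n$ in $x_1$. With $\mr a$ as in Theorem~\ref{engel}, the space $\gamma_{s+2}(\mr a)\partial$ is spanned by derivations of degree at least $s+1$ in $x_1$. Hence $\phi$ kills this space and is standard. The standard characters form a submodule, which must then contain $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Part a) follows from Theorem~\ref{engel}, since $\mr a\subset L'$. Part b) follows from Corollary~\ref{row}, since the module of characters of degree $k$ is semisimple and the standard ones form a single copy of $(\Sym^kV)^*$.
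\end{proof}

\subsection{Solvable extensions}

We use the hook theorem of Amitsur and Regev~\cite{AR} in the following form. For every $d$ there is a number $e$, independent of $n$, with this property: if $Q\subset A^+$ is a $\GL(V)$ invariant ideal and $A^+/Q$ satisfies a polynomial identity of degree $d$, then every $V^\mu$ occurring in $A^+/Q$ has $\mu_i\leq e$ for all $i>e$.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\mr r^{(\ell)}=0$, and let $f(y_1,\dots,y_p)$ be a nonzero multilinear identity of the associative algebra generated by $\ad(\mr g/\mr r)$. Let $P$ be the ideal of $A$ generated by the values of $f$ on $A^+$, and put $\mr m=P\cdot L\subset L'$. Every homomorphism $L\to\mr g$ sends $\mr m$ into $\mr r$, so $\mr m^{(\ell)}$ consists of identities of $\mr g$. Let $\Phi$ be the module of all characters of degree $k$ vanishing on $\mr m^{(\ell)}\partial$. It suffices to show that they are standard when $n$ is large in terms of $p$ and $\ell$ only.

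By the Poincar\'e--Birkhoff--Witt theorem and polarization, $A^+$ is spanned by the powers $a^i$ with $a\in L$ and $i\geq1$. So $P$ is spanned by the values on $L$ of the polynomials
$$
y_0^{i_0}f(y_1^{i_1},\dots,y_p^{i_p})\,y_{p+1}^{i_{p+1}},\qquad i_0,i_{p+1}\geq0,\quad i_1,\dots,i_p\geq1,
$$
and $\mr m$ has width at most $p+3$. For large $n$, applying Lemma~\ref{step} $\ell$ times gives $\gamma_q(\mr m)\subset J(\Phi)$ with $q=2^{\ell+2}-3$. Corollary~\ref{chain} with $\mr a=\mr m$ and $R=P$ then gives $[L,P^q\cdot L]\subset Z(\Phi)$. Since $Z(\Phi)$ is an ideal, it follows that
$$
Q\cdot L\subset J(\Phi),\qquad\text{where }Q=IA^+P^q .
$$

The algebra $A^+/Q$ satisfies an identity of degree $d=pq+3$, namely the product of $[y,y']y''$ and $q$ copies of $f$ in distinct variables. Let $e$ be given by the hook theorem, and assume $n>e$. As $L_{k+1}$ is spanned by the elements $h\cdot x_i$ with $h$ a word of length $k$, the dual of $\Phi$ is a quotient of $V^*\otimes(A^+/Q)\otimes V$. By Pieri's rule all its constituents $V^\lambda$ have $\lambda_n\leq e+1$. Corollary~\ref{row} settles the degrees $k\geq N(e+3)$. Theorem~\ref{stable} settles the remaining ones once $n\geq N(e+3)+2$.
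\end{proof}

\section{Automorphism Groups}\label{s:aut}

Here we translate Theorem~\ref{A} into statements about groups. The passage to property $T$ follows the one made in \cite[Chapter 2]{Ka} for free nilpotent groups.

\subsection{Property $T$}

We need three classical facts. Property $T$ passes in both directions between a group and a subgroup of finite index. It holds for $\SL_n(\mathbb R)$, $n\geq 3$, and passes from a Lie group to its lattices~\cite{Kazhdan}. Finally, by a theorem of Wang~\cite{Wang}, a real algebraic group $\SL_n(\mathbb R)\ltimes U$ with $n\geq3$ and $U$ unipotent has property $T$ if its Lie algebra is perfect.

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume $\Gamma\neq1$, so that its abelianization is $\mathbb Z^n$. Take $K=\mathbb Q$. The Malcev Lie algebra $\mr n$ of $\Gamma$ is generated by the logarithms of the free generators, and it has the same derived length as $\Gamma$. Thus $\mr n=L/T$ with $L^{(\ell)}\subset T\subset L'$. Every map from the free generators to $\Gamma$ extends to an endomorphism, so the elements of $T$ vanish on $(\log\Gamma)^n$. This set is Zariski dense in $\mr n^n$. Hence $T$ is the ideal of identities of $\mr n$ in $n$ variables, and in particular it is verbal.

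It follows that $\Aut\mr n=\GL_n\ltimes U$, where $U$ is unipotent with Lie algebra $\mr u=U(L/T)$. The group $\Aut\Gamma$ is an arithmetic subgroup of $\Aut\mr n$, see \cite[Chapter 6]{Se}. By the theorem of Borel and Harish-Chandra, a subgroup of finite index in $\Aut\Gamma$ is a lattice in $G=\SL_n(\mathbb R)\ltimes U(\mathbb R)$.

By Theorem~\ref{A}, $\mr u/[\mr u,\mr u]$ is a quotient of
$(V^*\otimes\Lambda^2V)\oplus\bigoplus_{k\geq2}\Sym^kV$. This $\mr{sl}_n$ module has no trivial constituent, so $\mr{sl}_n\ltimes\mr u$ is perfect. Therefore $G$ has property $T$, and so does $\Aut\Gamma$.
\end{proof}

\subsection{Generators}

Theorem~\ref{A} also gives generators which do not depend on the nilpotency class.

\begin{co}
Let $\ell\geq2$, $n\geq5\cdot2^\ell$, and let $T$ be a verbal ideal with $L^{(\ell)}\subset T\subset L'$ and $L/T$ nilpotent. Then $\GL(V)$ and the two automorphisms
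$$
\alpha:x_1\mapsto x_1+[x_2,x_3],\qquad\beta:x_1\mapsto x_1+[x_2,x_1],
$$
which fix the other generators, generate a Zariski dense subgroup of $\Aut(L/T)$.
\end{co}
\begin{proof}
The Lie algebra of the closure contains $\mr{gl}(V)$, $\log\alpha=[x_2,x_3]\partial_1$ and
$$
\log\beta=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,(x_2^k\cdot x_1)\partial_1 .
$$
Being $\GL(V)$ invariant, it contains each term of this sum. The elements $[x_2,x_3]\partial_1$ and $[x_2,x_1]\partial_1$ generate the module $UL_1$, and the trace of $(x_2^k\cdot x_1)\partial_1$ generates the module $\Sym^kV$. By Theorem~\ref{A} the $\GL(V)$ translates of these derivations generate $U(L/L^{(\ell)})$, and hence its quotient $U(L/T)$.
\end{proof}

\subsection{What remains of the conjecture}

Statement \eqref{conj} for $L$ is still open, and so is property $T$ for the automorphism groups of free nilpotent groups of arbitrary class. Our results restrict a possible counterexample in two ways. An irreducible module of nonstandard characters of degree $k$, dual to $V^\lambda$, has $\lambda_n>s$ whenever $k\geq N(s+2)$. If $n\geq 20$, it is also nonzero on $L^{(\ell)}\partial$ for $\ell=\lfloor\log_2(n/5)\rfloor$. The method stops there because Corollary~\ref{chain} needs separate letters for each of its $q$ factors.

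\begin{thebibliography}{99}

\bibitem{AR}
S.~A. Amitsur and A.~Regev, \emph{PI-algebras and their cocharacters}, J. Algebra \textbf{78} (1982), 248--254.

\bibitem{BD}
R.~M. Bryant and V.~Drensky, \emph{Dense subgroups of the automorphism groups of free algebras}, Canad. J. Math. \textbf{45} (1993), 1135--1154.

\bibitem{Do}
V.~Dotsenko, \emph{Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads}, arXiv:2311.18594.

\bibitem{ES}
N.~Enomoto and T.~Satoh, \emph{On the derivation algebra of the free Lie algebra and trace maps}, Algebr. Geom. Topol. \textbf{11} (2011), 2861--2901.

\bibitem{KKN}
M.~Kaluba, D.~Kielak and P.~W. Nowak, \emph{On property (T) for $\Aut(F_n)$ and $\SL_n(\mathbb Z)$}, Ann. of Math. \textbf{193} (2021), 539--562.

\bibitem{KNO}
M.~Kaluba, P.~W. Nowak and N.~Ozawa, \emph{$\Aut(\mathbb F_5)$ has property (T)}, Math. Ann. \textbf{375} (2019), 1169--1191.

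\bibitem{Ka}
M.~Kassabov, \emph{On the automorphism tower of free nilpotent groups}, Ph.D. thesis, Yale University, 2003, arXiv:math/0311488.

\bibitem{Kazhdan}
D.~A. Kazhdan, \emph{On the connection of the dual space of a group with the structure of its closed subgroups}, Funkcional. Anal. i Prilo\v zen. \textbf{1} (1967), 71--74.

\bibitem{KP}
C.~E. Kofinas and A.~I. Papistas, \emph{On automorphisms of certain free nilpotent-by-abelian Lie algebras}, arXiv:2212.05957.

\bibitem{LP}
A.~Lubotzky and I.~Pak, \emph{The product replacement algorithm and Kazhdan's property (T)}, J. Amer. Math. Soc. \textbf{14} (2001), 347--363.

\bibitem{Mo1}
S.~Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. \textbf{70} (1993), 699--726.

\bibitem{Mo2}
S.~Morita, \emph{Cohomological structure of the mapping class group and beyond}, arXiv:math/0507308.

\bibitem{MSS}
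S.~Morita, T.~Sakasai and M.~Suzuki, \emph{Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra}, Duke Math. J. \textbf{162} (2013), 965--1002.

\bibitem{Ni}
M.~Nitsche, \emph{Computer proofs for property (T), and SDP duality}, arXiv:2009.05134.

\bibitem{Se}
D.~Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{SU}
I.~Shestakov and U.~Umirbaev, \emph{Tangent Lie algebras of automorphism groups of free algebras}, Linear Algebra Appl. \textbf{734} (2026), 193--223.

\bibitem{Wang}
S.~P. Wang, \emph{On the Mautner phenomenon and groups with property (T)}, Amer. J. Math. \textbf{104} (1982), 1191--1210.

\bibitem{Ze}
E.~I. Zelmanov, \emph{Engel Lie algebras}, Siberian Math. J. \textbf{29} (1988), 777--781.

\end{thebibliography}

\end{document}
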